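# A short proof of non-integrality at intersections with the trefoil component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailly-Hall, Chu, Dovgodko, Ganguly, Kang and Sun studied the Ohtsuki–Riley–Sakuma two-bridge knots whose groups map onto the trefoil group. They proved that the trefoil component of the character variety meets the other components of irreducible characters only at algebraic non-integral characters, and they found the detected boundary slope. We give short proofs of both theorems. To first order along the trefoil component, the two kinds of twist in the knot diagram act as two shears, and one of the shears is trivial modulo 2. The slope is read from a single block of three crossings.

## 1. The theorem

Let $K$ be the two-bridge knot with continued fraction

$$[3\sigma_1,2\zeta_1,\dots,3\sigma_n,2\zeta_n,3\sigma_{n+1}],\qquad \sigma_i,\zeta_j\in\mathbb Z,\qquad d:=\sum_i\sigma_i\ \text{ odd}.$$

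These are the knots that the construction of Ohtsuki, Riley and Sakuma produces from the trefoil ([9, Proposition 5.1], [1, §2.2]). The group $\Gamma$ of $K$ is generated by two meridians $a,b$, and it maps onto the trefoil group $\langle a,b\mid aba=bab\rangle$.

The coordinates $x=\chi(a)$ and $y=\chi(ab^{-1})$ embed the $\mathrm{SL}_2(\mathbb C)$ character variety $X(\Gamma)$ in $\mathbb C^2$. The component coming from the irreducible representations of the trefoil group is

$$X_{\rm tre}=\{x^2-y-1=0\}.$$

**Theorem** ([1, Theorems A and B]). *Let $Y\ne X_{\rm tre}$ be an irreducible component of $X(\Gamma)$ that contains an irreducible character, and let $\chi_0\in Y\cap X_{\rm tre}$.*

**(A)** *The character $\chi_0$ is algebraic non-integral. More precisely, it is the character of a representation into $\mathrm{SL}_2(F)$ for a number field $F$, and $\nu(\chi_0(a))<0$ for every valuation $\nu$ of $F$ above $2$.*

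**(B)** *The character $\chi_0$ detects an essential surface with boundary slope $6d$.*

We do not need $K$ to be hyperbolic, or the $\sigma_i,\zeta_j$ to be nonzero.

### Previous work

Chu [3] proved the analogous result for the knots $J(2n,2n)$ and asked when such intersection points are non-integral. The theorem above is due to Bailly-Hall, Chu, Dovgodko, Ganguly, Kang and Sun [1], and theirs is the only earlier proof I know.

For (A), they start from Chesebro's description of the character variety by Farey recursion [2]. Nested inductions through four lemmas and two propositions yield a recursion, which they reduce modulo 2. For (B), they establish an eight-case recursion for the floor sequences in Schubert's presentation. They then evaluate the longitude by two further inductions, each split into cases by signs.

### What is new

The contribution here is the proof.

- Lemma 1, a direct $2\times2$ matrix calculation, replaces the Farey machinery of [1, §§3–4]. It gives the recursion of [1, Propositions 4.5 and 4.6], with the signs now determined. It also explains the prime 2: a traceless matrix $N$ satisfies $\operatorname{tr}N^2=-2\det N$. The idea of concluding by reduction modulo 2 is from [1].
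- Lemma 2, a calculation on three crossings, replaces the combinatorics of [1, §5].

No result of [1] or [2] is used. Part (A) needs only the Wirtinger presentation, Cayley–Hamilton and basic facts about characters. Part (B) also uses the Culler–Shalen construction, which defines the word "detects".

Some ingredients are familiar. The matrices in §3 are Riley's [10]. Hirasawa–Murasugi [6] and Jo–Kim [8] work along these plat diagrams with parabolic representations. Partial longitudes like those in §5 are used by Eisermann [5]. It is also known that the epimorphism sends the longitude to a power of the trefoil longitude [7, 9]; we compute the image directly.

## 2. The knot group

Draw four vertical strands and read braids downward. Let $s_i$ be the half-twist in positions $i,i+1$ that is a positive crossing when both strands point down. Then $K$ is obtained from

$$\beta=s_2^{3\sigma_1}s_1^{-2\zeta_1}\cdots s_2^{3\sigma_n}s_1^{-2\zeta_n}s_2^{3\sigma_{n+1}}$$

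by joining position 1 to 2 and position 3 to 4, at both the top and the bottom. The permutation of $\beta$ is $(2\,3)^d$, so this is a knot exactly when $d$ is odd. With this convention $[3]$ is the right-handed trefoil.

Cut $\beta$ into *blocks* $s_2^{\pm3}$ and $s_1^{\pm2}$. Orient $K$ so that, between blocks, it points down in positions 2, 3 and up in positions 1, 4.

At each height, label the $i$th strand by the Wirtinger loop $g_i$ that passes behind it from left to right. At the top the labels are $(a^{-1},a,b,b^{-1})$. Passing through $s_i$ changes the labels in positions $i,i+1$ by

$$(g,h)\longmapsto(h,\,h^{-1}gh).$$

This preserves the product $gh$. Hence $g_1g_2g_3g_4=1$ at every height, and the two relations $g_1g_2=1$ and $g_3g_4=1$ at the bottom are equivalent. Thus

$$\Gamma=\langle a,b\mid r\rangle,\qquad r=\text{the word }g_1g_2\text{ at the bottom}.$$

The fourth label never changes, so we omit it.

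The full twist $s_i^2$ conjugates both of its labels by their product. So the blocks act on a triple $(L,P,Q)$ as follows:

$$\begin{aligned}
s_2^3&:\quad P\mapsto (PQ)^{-1}Q(PQ), &&\text{with } L \text{ and } PQ \text{ unchanged};\\
s_1^2&:\quad P\mapsto (LP)^{-1}P(LP), &&\text{with } Q \text{ and } LP \text{ unchanged}.
\end{aligned}\tag{1}$$

If $aba=bab$, both moves fix $(a^{-1},a,b)$, and so $r=1$. This gives the epimorphism onto the trefoil group.

## 3. Two shears

Over the ring $R=\mathbb Z[m^{\pm1},t]$, put

$$A=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}m&0\\t&m^{-1}\end{pmatrix},\qquad \Delta=ABA,\qquad N=BA-AB.$$

Here $x=\operatorname{tr}A=m+m^{-1}$ and $y=\operatorname{tr}AB^{-1}=2-t$. The equation of $X_{\rm tre}$ is $\varepsilon=0$, where

$$\varepsilon:=\operatorname{tr}AB-1=x^2-y-1=t+x^2-3.$$

Let $P,Q\in\mathrm{SL}_2(R)$ have equal traces. Cayley–Hamilton gives $PQP=\operatorname{tr}(PQ)P-Q^{-1}$, the same formula with $P$ and $Q$ exchanged, and $P+P^{-1}=Q+Q^{-1}$. Therefore

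$$QPQ-PQP=(\operatorname{tr}PQ-1)(Q-P).\tag{2}$$

Modulo $\varepsilon$, these formulas give $\Delta\equiv BAB\equiv A-B^{-1}\equiv B-A^{-1}$, and hence

$$\Delta N\equiv(A-B^{-1})BA-(B-A^{-1})AB\equiv B-A=\begin{pmatrix}0&-1\\t&0\end{pmatrix}.\tag{3}$$

So, modulo $\varepsilon$, the matrices $\Delta$ and $N$ are traceless with determinants $1$ and $t$. It follows that

$$\Delta^2\equiv-I,\qquad \operatorname{tr}N^2\equiv-2t\pmod\varepsilon.\tag{4}$$

Let $\mathcal T$ be the set of triples $(L,P,Q)$ of matrices of trace $x$ in $\mathrm{SL}_2(R)$ that are congruent to $(A^{-1},A,B)$ modulo $\varepsilon$. The moves (1) and their inverses fix $(A^{-1},A,B)$ modulo $\varepsilon$, so they permute $\mathcal T$. For a triple in $\mathcal T$, define $u\in R$ and $V\in M_2(R)$ by

$$\operatorname{tr}PQ=1+\varepsilon u,\qquad LP=I+\varepsilon V.$$

**Lemma 1.** *Modulo $\varepsilon$, the blocks act on $(u,V)$ by*

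$$s_2^3:(u,V)\mapsto(u,\;V+uN),\qquad s_1^2:(u,V)\mapsto(u+\operatorname{tr}(VN),\;V).$$

*Proof.* The move $s_2^3$ preserves $PQ$, and hence $u$. By (1), (2) and (3), it replaces $P$ with

$$P'=P\,(PQP)^{-1}QPQ=P\bigl(I+\varepsilon u\,(PQP)^{-1}(Q-P)\bigr)\equiv P(I+\varepsilon uN)\pmod{\varepsilon^2}.$$

Thus $LP'\equiv I+\varepsilon(V+uN)\pmod{\varepsilon^2}$.

The move $s_1^2$ preserves $LP$, and hence $V$. It replaces $P$ with

$$P'=(I+\varepsilon V)^{-1}P(I+\varepsilon V)\equiv P+\varepsilon(AV-VA)\pmod{\varepsilon^2}.$$

Modulo $\varepsilon^2$, this adds $\varepsilon\operatorname{tr}(AVB-VAB)=\varepsilon\operatorname{tr}(VN)$ to $\operatorname{tr}PQ$. ∎

Now apply $\beta$ to the triple $(A^{-1},A,B)$, which has $(u,V)=(1,0)$. By Lemma 1, $V$ remains a scalar multiple $vN$ modulo $\varepsilon$. By (4), the pair $(u,v)$ starts at $(1,0)$ and evolves by

$$s_2^{3\sigma}:\ v\mapsto v+\sigma u,\qquad\qquad s_1^{-2\zeta}:\ u\mapsto u+2\zeta t\,v.\tag{5}$$

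Let $\phi(t)\in\mathbb Z[t]$ be the final value of $v$ in this recursion. Modulo $2t$ the second move is trivial, so $u$ stays equal to $1$ and $v$ adds up the $\sigma_i$. At the bottom of the diagram we therefore have

$$r(A,B)=I+\varepsilon V,\qquad V\equiv\phi(t)N\pmod\varepsilon,\qquad \phi(t)\in d+2t\,\mathbb Z[t].\tag{6}$$

## 4. Proof of (A)

The irreducible characters in $Y\setminus X_{\rm tre}$ form a nonempty Zariski-open subset of $Y$. So $\chi_0=(x_0,y_0)$ is the limit of a sequence $(x_j,y_j)$ of such characters. For $j\ge0$, put $t_j=2-y_j$ and choose $m_j$ with $m_j+m_j^{-1}=x_j$, in such a way that $m_j\to m_0$.

An irreducible pair in $\mathrm{SL}_2(\mathbb C)$ is determined up to conjugacy by the traces of its two members and of their product. So for $j\geq1$, a representation with character $(x_j,y_j)$ is conjugate to $a\mapsto A$, $b\mapsto B$ evaluated at $(m_j,t_j)$. At these points $r(A,B)=I$ and $\varepsilon\neq0$, so $V=0$ by (6). By continuity, $V=0$ at $(m_0,t_0)$.

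At $(m_0,t_0)$ we have $\varepsilon=0$, and $N\ne0$ by (3). Hence (6) gives

$$\phi(t_0)=0,\qquad t_0=3-x_0^2.$$

Since $\phi(0)=d\neq0$, the number $t_0$ is algebraic. So $F=\mathbb Q(m_0)$ is a number field. Evaluating $A$ and $B$ at $(m_0,t_0)$ gives a representation $\rho:\Gamma\to\mathrm{SL}_2(F)$ with character $\chi_0$.

Let $\nu$ be a valuation of $F$ above $2$, and suppose $\nu(x_0)\ge0$. Then $\nu(t_0)\ge0$. By (6), the equation $\phi(t_0)=0$ puts $d$ in $2\,\mathbb Z[t_0]$, so $\nu(d)>0$. This is impossible because $d$ is odd. Hence $\nu(x_0)<0$. ∎

## 5. Proof of (B)

From now on $A,B,\Delta$ are evaluated at $(m_0,t_0)$. Thus $\Delta=ABA=BAB$, conjugation by $\Delta$ exchanges $A$ and $B$, and $\Delta^2=-I$. Let $\mu=a$, and let $\lambda$ be the corresponding preferred longitude.

**Lemma 2.** $\rho(\mu^{6d}\lambda)=-I$.

*Proof.* Colour each arc of the oriented diagram by the image under $\rho$ of its positive Wirtinger meridian. Between blocks, the colours are $A,A,B,B$.

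Suppose a segment of $K$ starts with colour $M$ and passes under arcs coloured $G_1,\dots,G_p$, at crossings of signs $e_1,\dots,e_p$. Assign to it the matrix

$$\ell=M^{-(e_1+\dots+e_p)}\,G_1^{e_1}\cdots G_p^{e_p}.$$

The segment ends with colour $\ell^{-1}M\ell$, so $\ell$ is multiplicative under concatenation of segments. For the whole knot, starting on the arc of $a$, this is the usual formula for $\rho(\lambda)$.

In a block $s_1^{\pm2}$, both twisting strands have colour $A$ throughout, so each has $\ell=I$.

In a block $s_2^3$, the colours are

$$(A,B)\to(B,C)\to(C,A)\to(A,B),\qquad C=B^{-1}AB=ABA^{-1}.$$

The strand entering with colour $A$ passes under $B$ and then under $A$. The other strand passes under $C$. In a block $s_2^{-3}$, the same crossings occur in reverse order with opposite signs. The values of $\ell$ are therefore:

| block | strand entering with $A$ | strand entering with $B$ |
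|---|---|---|
| $s_2^{3}$ | $A^{-2}BA=A^{-3}\Delta$ | $B^{-1}C=B^{-3}\Delta$ |
| $s_2^{-3}$ | $AC^{-1}=A^{3}\Delta^{-1}$ | $B^{2}A^{-1}B^{-1}=B^{3}\Delta^{-1}$ |

So a strand entering $s_2^{3e}$ with colour $M$, where $e=\pm1$, contributes $M^{-3e}\Delta^e$ and leaves with colour $\Delta^{-e}M\Delta^e$.

Travel along $K$ from the arc of $a$, and let $k$ be the sum of the signs $e$ of the passages already made through such blocks. The current colour is $\Delta^{-k}A\Delta^k$, so the next passage contributes $\Delta^{-k}A^{-3e}\Delta^{k+e}$. The product of these contributions telescopes. Each block is traversed twice, so the signs add up to $2d$, and

$$\rho(\lambda)=A^{-6d}\Delta^{2d}=-A^{-6d}.\qquad∎$$

We recall the Culler–Shalen construction ([4, §2]; see also [11]). Let $\rho:\Gamma\to\mathrm{SL}_2(F)$ be a representation of a knot group, and let $\nu$ be a discrete valuation of $F$ that is negative on some trace. Then $\Gamma$ acts on the Bruhat–Tits tree of $(F,\nu)$ with no global fixed vertex, and the knot exterior contains a nonempty essential surface $S$ dual to this action. Such an $S$ is said to be *detected* by the character of $\rho$. Every loop $\gamma$ disjoint from $S$ fixes a vertex of the tree, and therefore satisfies $\nu(\operatorname{tr}\rho(\gamma))\ge0$.

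By (A), this applies to our $\rho$, with any $\nu$ such that $\nu(x_0)<0$. For such a valuation, $\nu(m_0)\ne0$. Every peripheral element can be written as $\mu^i(\mu^{6d}\lambda)^j$. By Lemma 2 its trace is $\pm(m_0^i+m_0^{-i})$, which has negative valuation unless $i=0$.

Hence an essential simple closed curve on the boundary torus can be disjoint from $S$ only if it has slope $6d$. In particular, $S$ meets the meridian, so $\partial S\neq\emptyset$. A parallel copy of a component of $\partial S$ is disjoint from $S$, so $\partial S$ has slope $6d$. ∎

**Example.** For $[3,2,6]$, the recursion (5) reads

$$(1,0)\to(1,1)\to(1+2t,\,1)\to(1+2t,\,3+4t).$$

So every intersection point has $t=-3/4$, that is, $x^2=15/4$, and detects the slope $18$.
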